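\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\def\al{\alpha}
\def\be{\beta}
\def\cK{\mathcal K}
\def\cE{\mathcal E}
\def\PP{\mathbb P}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exact order of the Galerkin error]{The exact order of the Galerkin error for fractional boundary value problems on arbitrary meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the standard Galerkin finite element method for two-point boundary value problems with a Riemann-Liouville or Caputo derivative of order $\al\in(1,2)$. The known $L^2$ error estimates lie half an order below the computed rates. We determine the worst-case $L^p$ error, $1\le p\le\infty$, up to constant factors, for every polynomial degree and every sufficiently fine mesh, with no condition on the ratios of the element sizes. For $L^2$ data and quasi-uniform meshes the exact order in $L^2$ is $h^{\al-1/2}$. Thus the missing half order is recovered in the Riemann-Liouville case. In the Caputo case it is really lost for general Sobolev data, and is regained for smooth data or by grading the mesh at the right endpoint.
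\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the finite element approximation of the problem
\begin{equation}\label{strong}
-{}_0D_x^\al u+qu=f\quad\text{in }(0,1),\qquad u(0)=u(1)=0,
\end{equation}
where $1<\al<2$, $q\in L^\infty(0,1)$, and ${}_0D_x^\al$ is the left-sided Riemann-Liouville or Caputo derivative. Such problems describe stationary superdiffusion with jumps in one direction.

The Galerkin method for the Riemann-Liouville case was first analyzed by Ervin and Roop \cite{ER}, who assumed full regularity. Jin, Lazarov and Pasciak \cite{JLP} found the true regularity and a variational formulation for the Caputo case. For linear elements on uniform meshes and any $\varepsilon>0$, they proved \cite[Theorems 5.3 and 5.6]{JLP}
\begin{equation}\label{old}
\|u-u_h\|_{L^2}\le\begin{cases}
ch^{\al-1-\varepsilon}\|f\|_{L^2}&\text{(Riemann-Liouville)},\\
ch^{\min(\al+\be,2)-1/2-\varepsilon}\|f\|_{H^\be}&\text{(Caputo)}.
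\end{cases}
\end{equation}
The second bound requires $0\le\be<1/2$, $\al+\be>3/2$ and $q\in H^\be$. Their computations converged half an order faster in both cases, and they left the justification open. The obstacle is the singularity $(1-x)^{\al-1}$ of the adjoint solution, which limits Nitsche's duality argument; see also Wang, Yang and Zhu \cite{WYZ}.

Later work obtained better rates by changing the method, through singularity reconstruction \cite{JZ}, a transformation of the equation \cite{JLLZ}, or fractional powers as test functions \cite{JLZ}. The last approach gives optimal $L^2$ estimates for $\al>3/2$ on uniform meshes. For the standard method, Jin and Zhou \cite{JZ} showed that the first bound in \eqref{old} also holds in the maximum norm, but we know of no published improvement of the $L^2$ rates.

Our goals are (1) to find the exact order of the error of the standard method on each individual mesh, (2) to settle the question of the half order, and (3) to identify the meshes that give the full rate. Consider elements of degree $k\ge1$ on a mesh $0=x_0<\dots<x_N=1$, with $h_n=x_n-x_{n-1}$ and $h=\max h_n\le h_0$. A special case of the main result, Theorem \ref{t:main}, is
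\[
\sup_{\|f\|_{L^2}\le1}\|u-u_h\|_{L^2}\asymp h^\al
+\Big(\sum_n\frac{h_n^{2k+3}}{(1-x_{n-1})^{2k+4-2\al}}\Big)^{1/2}
+\Big(\sum_n\frac{h_n^{2k+3}}{x_n^{2k+4-2\al}}\Big)^{1/2},
\]
where the last term is omitted in the Caputo case. The theorem covers all $L^p$ norms and all data smoothness up to the saturation of the finite element space. It also shows that no method with the same load vector and trial space has a better order. As a consequence, the exponents in \eqref{old} can be replaced by $\al-1/2$ and $\al+\be-1/2$, and by nothing larger (Corollary \ref{c:half}). Theorem \ref{t:smooth} gives the exact order for solutions with a power singularity at the origin, which includes all the examples computed in \cite{JLP}.

The proofs rest on a pointwise estimate for a Ritz projection with one boundary condition. The projection itself is known. Its derivative is the Galerkin projection for Abel's equation \cite{Egg,VNS}, and it underlies the time stepping scheme of \cite{MAF}. We show that its error is a superposition of completely monotone tails, and that an element returns at most a fraction $2-\al$ of the amount by which these tails decrease across it. We borrow the use of slowly varying mesh functions from \cite{Eri,DS}, a maximal function argument from \cite{FS}, and the standard lower bound technique of information-based complexity \cite{Wer}.

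Section \ref{s:pre} describes the problem and the method. Section \ref{s:proj} proves the pointwise estimate, and Section \ref{s:app} derives approximation properties from it. The error estimates are proved in Section \ref{s:err} and turned into rates in Section \ref{s:rates}. The letter $c$ denotes a positive constant independent of the mesh and of $f$, and $a\asymp b$ means $a\le cb$ and $b\le ca$.

\section{Solution representation and the Galerkin method}\label{s:pre}
We write $\|\cdot\|_p$ for the norm of $L^p(0,1)$, $p'$ for the conjugate exponent, and $\PP_k$ for the polynomials of degree at most $k$. We fix $k\ge1$ and set
\[
\gamma=\al-1,\qquad \mu=2-\al,\qquad \sigma=k+\mu>1 .
\]
Let $I^sg(x)=\Gamma(s)^{-1}\int_0^x(x-t)^{s-1}g(t)\,dt$, let $I^0$ be the identity, and let $I_*^s$ be the adjoint, right-sided integral. Recall that $I^sI^t=I^{s+t}$, and that $(I^sv)'=I^sv'$ on $W^{1,1}_L=\{v\in W^{1,1}(0,1):v(0)=0\}$.

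Put $\psi=x^{\al-1}$ in the Riemann-Liouville case and $\psi=x$ in the Caputo case. With $\varphi=(1-x)^{\al-1}/\Gamma(\al)$, define
\[
Tf=-I^\al f+(I^\al f)(1)\psi=-I^\al f+(f,\varphi)\psi .
\]
The operator $T$ maps $L^1$ into $W^{1,1}_L$. Its kernel is continuous, so it is compact on every $L^p$. By a solution of \eqref{strong} with $f\in L^1$ we mean a solution of
\begin{equation}\label{int}
u+T(qu)=Tf .
\end{equation}
For $f\in L^2$ this is the variational solution of \cite{JLP}. Indeed, for $q=0$ the variational solution equals $Tf$ for a dense set of data \cite[Sections 3 and 4]{JLP}, and hence for all $f\in L^2$ by continuity. For general $q$, replace $f$ by $f-qu$.

The bilinear form is
\[
A(u,v)=(I^\mu u',v')=(u',I_*^\mu v').
\]
Since $I_*^\mu\varphi'=-1$, it converges absolutely for $u,v\in W^{1,1}$ with $|v'|\le c(1-x)^{\gamma-1}$. Moreover,
\begin{equation}\label{ident}
A(u,\varphi)=-u(1)\quad\text{if }u(0)=0,\qquad A(I^\al f,v)=-(f,v)\quad\text{if }v(1)=0 .
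\end{equation}
Let $K_n=[x_{n-1},x_n]$, and let $S_h$ consist of the continuous functions that belong to $\PP_k$ on each $K_n$. Set
\[
U_h=\{v\in S_h:v(0)=v(1)=0\},\qquad V_h=\{v\in S_h:v(1)=0,\ A(\psi,v)=0\}.
\]
The Galerkin solution $u_h\in U_h$ is defined by
\begin{equation}\label{gal}
A(u_h,v)+(qu_h,v)=(f,v)\qquad\text{for all }v\in V_h .
\end{equation}
The constraint $A(\psi,v)=0$ means $v(0)=0$ in the Riemann-Liouville case and $(x^{1-\al},v)=0$ in the Caputo case. In view of \cite[Lemma 4.1]{JLP}, for $k=1$ this is exactly the method of \cite{JLP}.

We measure the data in the space $X^{\be,p}=I^\be(L^p)$, $\be\ge0$, with norm $\|I^\be g\|_{\be,p}=\|g\|_p$. Thus $X^{0,p}=L^p$, and $X^{\be,2}=H^\be(0,1)$ with equivalent norms for $\be<1/2$ \cite{GLY}.

\begin{assumption}\label{ass}
{\rm(a)} The equation $u+T(qu)=0$ has only the trivial solution in $L^1$.

{\rm(b)} The map $f\mapsto qTf$ is compact on $X^{\be,p}$.
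\end{assumption}

Part (a) is the uniqueness assumption of \cite{JLP}. It makes $1+Tq$ invertible on every $L^p$. Part (b) is automatic if $\be=0$ or $q=0$. It also holds in the setting of \cite{JLP}, where $p=2$, $\be<1/2$ and $q\in H^\be\cap L^\infty$, because $T$ maps $L^2$ boundedly into $H^{\al/2}$, which is compactly embedded in the algebra $H^\be\cap L^\infty$. Under (a) and (b), the Fredholm alternative shows that
\begin{equation}\label{iso}
f_0\mapsto f=f_0+qTf_0\ \text{ is an isomorphism of }X^{\be,p},\qquad\text{and } u=Tf_0\text{ solves \eqref{int}}.
\end{equation}

Finally, for $\tau>1$ and a positive measurable function $\ell$ on $[0,1]$, define
\[
\cK_\ell F(x)=\int_0^1\Big(1+\frac{|x-y|}{\ell(y)}\Big)^{-\tau}\frac{F(y)}{\ell(y)}\,dy .
\]
The adjoint of $\cK_\ell$ is dominated by a constant multiple of the Hardy-Littlewood maximal operator, which is bounded on $L^{p'}$ for $1<p'\le\infty$. Hence, as in \cite{FS},
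\begin{equation}\label{FS}
\|\cK_\ell F\|_p\le c\|F\|_p,\qquad1\le p<\infty,
\end{equation}
with $c$ independent of $\ell$. For constant $\ell$ this also holds for $p=\infty$.

\section{The one-sided Ritz projection}\label{s:proj}
For $u\in W^{1,1}_L$ we define $P_hu\in S_h$ by
\begin{equation}\label{ritz}
P_hu(0)=0,\qquad A(u-P_hu,v)=0\quad\text{for all }v\in S_h .
\end{equation}
That is, $I^\mu(u-P_hu)'$ is orthogonal to $\PP_{k-1}$ on every element.

There is at most one solution. Indeed, suppose that the difference $\chi$ of two solutions vanishes on $[0,x_{n-1}]$. On $K_n$, the function $I^\sigma\chi'$ then lies in $(x-x_{n-1})^\sigma\PP_{k-1}$ and has a $k$-fold zero at $x_n$, so $\chi=0$ on $K_n$. We construct the solution one element at a time.

\subsection{Analysis on a single element}
Let $g\in W^{1,1}(0,1)$. Since $I^\sigma$ maps $\PP_{k-1}$ bijectively onto $t^\sigma\PP_{k-1}$, there is a unique $Qg\in\PP_k$ such that $Qg(0)=g(0)$ and
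\[
W=I^\sigma(g-Qg)'\quad\text{satisfies}\quad W(1)=\dots=W^{(k-1)}(1)=0 .
\]
The same derivatives vanish at $0$. So the extension of $W$ by zero, again called $W$, belongs to $W^{k,1}(\mathbb R)$. Define
\[
E=I^\gamma W^{(k)}\ \text{ on }(0,\infty),\qquad \omega(t)=\frac{W(t)(1-t)^{-\sigma}}{\Gamma(1-\sigma)}\ \text{ on }(0,1).
\]
Both depend linearly on $g$.

\begin{lemma}\label{l:loc}
The function $E$ is absolutely continuous, equals $g-Qg$ on $[0,1]$, and satisfies
\begin{equation}\label{tail}
E(x)=\int_0^1\omega(t)\Big(\frac{1-t}{x-t}\Big)^\sigma dt,\qquad x\ge1 .
\end{equation}
Further, there is a constant $c_0=c_0(\al,k)$ such that
\[
\|\omega\|_1+\sup|E|\le c_0\inf_{\chi\in\PP_{k-1}}\|g'-\chi\|_1 .
\]
\end{lemma}
\begin{proof}
Let $\phi=g-Qg$. The values $(I^{\sigma-j}g')(1)$, $0\le j<k$, determine $(Qg)'$ and are bounded by $c\|g'\|_1$. Since $Q$ reproduces $\PP_k$, we get $\|\phi'\|_1\le c\inf_\chi\|g'-\chi\|_1$.

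On $(0,1)$ we have $W^{(k)}=I^\mu\phi'$, and so $E=I^1\phi'=\phi$. For $x>1$, integrating by parts $k$ times gives \eqref{tail}. By Fubini's theorem,
\begin{equation}\label{fub}
\int_0^1(1-s)^{-\mu}|W^{(k)}(s)|\,ds\le\Gamma(\gamma)\|\phi'\|_1 .
\end{equation}
As $|W(t)|\le(1-t)^{k-1}\int_t^1|W^{(k)}|$, another use of Fubini's theorem gives $\|\omega\|_1\le c\|\phi'\|_1$. Thus the right side of \eqref{tail} is absolutely continuous on $[1,\infty)$ and bounded by $\|\omega\|_1$. Finally, \eqref{fub} and dominated convergence show that
\[
E(1+)=\frac1{\Gamma(\gamma)}\int_0^1(1-s)^{-\mu}I^\mu\phi'(s)\,ds=\phi(1).\qedhere
\]
\end{proof}

The tail \eqref{tail} is a superposition of completely monotone functions. The next lemma, on which the whole analysis depends, shows that for such functions the constant in the bound for $\omega$ is less than one.

\begin{lemma}\label{l:con}
Let $g\in C^{k+1}[0,1]$ satisfy $(-1)^jg^{(j)}\ge0$ for $1\le j\le k+1$. Then
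\[
\|\omega\|_1\le\rho\,(g(0)-g(1)),\qquad\rho=\prod_{j=1}^k\frac{j-1+\mu}{j}\le2-\al<1 .
\]
\end{lemma}
\begin{proof}
Put $\Delta=g(0)-g(1)$. All terms in the Taylor expansion of $\Delta$ about $1$ are nonnegative, so the remainder satisfies
\[
\frac1{k!}\int_0^1z^k|g^{(k+1)}(z)|\,dz\le\Delta .
\]
Write $I^\sigma g'(t)=t^\sigma Y(t)$, where $Y(t)=\Gamma(\sigma)^{-1}\int_0^1(1-s)^{\sigma-1}g'(ts)\,ds$. Since $\sigma>1$,
\[
|Y^{(k)}(y)|\le\frac1{\Gamma(\sigma)}\int_0^1s^k|g^{(k+1)}(ys)|\,ds\le\frac{k!\,\Delta}{\Gamma(\sigma)}\,y^{-k-1}.
\]
The function $t^{-\sigma}W$ differs from $Y$ by an element of $\PP_{k-1}$ and has a $k$-fold zero at $1$. Taylor's formula and the substitution $v=1-t/y$ yield
\[
|W(t)|\le\frac{k\Delta}{\Gamma(\sigma)}\,t^\sigma\int_t^1(y-t)^{k-1}y^{-k-1}dy=\frac{\Delta}{\Gamma(\sigma)}\,t^{\sigma-1}(1-t)^k .
\]
By the reflection formula, $\Gamma(\sigma)|\Gamma(1-\sigma)|=\Gamma(\mu)\Gamma(1-\mu)$. Therefore
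\[
\|\omega\|_1\le\frac{\Delta}{\Gamma(\mu)\Gamma(1-\mu)}\int_0^1t^{\sigma-1}(1-t)^{-\mu}dt=\frac{\Gamma(k+\mu)}{\Gamma(\mu)\,k!}\,\Delta=\rho\Delta .\qedhere
\]
\end{proof}

\subsection{A pointwise error estimate}
We call $\ell:[0,1]\to(0,\infty)$ a \emph{$\delta$-majorant} of the mesh if $\ell$ is Lipschitz with constant $\delta$ and $\ell\ge h_n$ on $K_n$ for all $n$. Every mesh has such majorants, for example $\ell\equiv h$.

\begin{theorem}\label{t:point}
Let $\be\ge0$, $\tau>1$ and $\be+\tau<\sigma$. There are $\delta\in(0,1/3]$ and $c$, depending only on $\al,k,\be,\tau$, such that the following holds on every mesh. Let $\ell$ be a $\delta$-majorant, let $u\in W^{1,1}_L$, and let $G\ge0$ satisfy
\[
b_n:=\inf_{\chi\in\PP_{k-1}}\|u'-\chi\|_{L^1(K_n)}\le\int_{K_n}G,\qquad n=1,\dots,N .
\]
Then $P_hu$ exists, and on $[0,1]$
\begin{equation}\label{point}
|I^\be(u-P_hu)|\le c\,\cK_\ell(\ell^{1+\be}G).
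\end{equation}
For $\be=0$ we have in addition
\begin{equation}\label{point2}
|I^{\sigma-1}(u-P_hu)|\le c\,\ell^{\sigma-1}\,\cK_\ell(\ell G).
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1: construction.} For $n=1,\dots,N$ in turn, apply the preceding construction, rescaled to $K_n$, to $g_n=u-\sum_{j<n}E_j$. This produces $W_n$ and $\omega_n$, supported in $K_n$, and $E_n=I^\gamma W_n^{(k)}\in W^{1,1}_L$. The function $E_n$ vanishes on $[0,x_{n-1}]$, and
\[
E_n(x)=\int_{K_n}\omega_n(t)e_t(x)\,dt\quad\text{for }x\ge x_n,\qquad e_t(x)=\Big(\frac{x_n-t}{x-t}\Big)^\sigma\quad\text{for }t\in(x_{n-1},x_n).
\]
The function $u-\sum_jE_j$ is continuous, vanishes at $0$, and equals $g_n-E_n\in\PP_k$ on $K_n$. Also $I^\mu E_n'=W_n^{(k)}$ is orthogonal to $\PP_{k-1}$ on every element. Hence $P_hu$ exists and $u-P_hu=\sum_nE_n$.

The estimates of Lemmas \ref{l:loc} and \ref{l:con} are invariant under rescaling. We apply the first to $u$, and both to each $e_t$ with $t\in K_j$, $j<n$. By linearity, $\|\omega_n\|_1\le v_n$ and $\sup|E_n|\le cv_n$, where
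\begin{equation}\label{rec}
v_n=c_0b_n+\rho\sum_{j<n}\int_{K_j}|\omega_j(t)|\,\big(e_t(x_{n-1})-e_t(x_n)\big)\,dt .
\end{equation}

\emph{Step 2: weighted summation.} Fix $x\in[0,1]$, put $s=\be+\tau$, and let
\[
\Phi(y)=\ell(y)^\be\Big(\frac{\ell(y)}{\ell(y)+\delta|x-y|}\Big)^\tau .
\]
From $\ell(y)+\delta|x-y|\le\ell(z)+\delta|x-z|+2\delta|y-z|$ we get
\[
\ell(z)\,\frac{\ell(y)+\delta|x-y|}{\ell(z)+\delta|x-z|}\le\ell(z)+2\delta|y-z|\le\ell(y)+3\delta|y-z| .
\]
Consequently,
\begin{equation}\label{slow}
\Phi(z)\le\big(1+3\delta|y-z|/\ell(y)\big)^s\,\Phi(y).
\end{equation}
In particular, $\Phi(x_n)\le(1+3\delta)^s\Phi(y)$ for $y\in K_n$.

For $t\in(x_{j-1},x_j)$, the function $-e_t'$ is a probability density on $[x_j,\infty)$, and $e_t(y)\le(1+r)^{-\sigma}$ with $r=(y-x_j)/\ell(x_j)$. Using \eqref{slow}, integration by parts and $3\delta\le1$, we find
\begin{align*}
\sum_{n>j}\Phi(x_n)\big(e_t(x_{n-1})-e_t(x_n)\big)
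&\le(1+3\delta)^s\Phi(x_j)\int_{x_j}^\infty(1+3\delta r)^s\,(-e_t'(y))\,dy\\
&\le(1+3\delta)^s\Big(1+\frac{3\delta s}{\sigma-s}\Big)\Phi(x_j)=:\Lambda\,\Phi(x_j).
\end{align*}
Choose $\delta$ so small that $\rho\Lambda<1$. Multiplying \eqref{rec} by $\Phi(x_n)$ and summing gives
\begin{equation}\label{sum}
\sum_n\Phi(x_n)v_n\le\frac{c_0}{1-\rho\Lambda}\sum_n\Phi(x_n)b_n\le c\int_0^1\Phi G\le c\,\cK_\ell(\ell^{1+\be}G)(x).
\end{equation}

\emph{Step 3: conclusion.} Since $W_n=I^{\sigma-1}E_n$, we have $|W_n|\le ch_n^{\sigma-1}v_n$. For $x\le x_n+h_n$, clearly $|I^\be E_n(x)|\le ch_n^\be v_n$, and $I^\be E_n$ vanishes to the left of $K_n$. For larger $x$, integration by parts gives
\[
|I^\be E_n(x)|=|I^{\gamma+\be}W_n^{(k)}(x)|\le c\int_{K_n}|W_n(t)|(x-t)^{\be-\sigma}dt .
\]
Since $\sigma-\be>\tau$ and $h_n\le\ell(x_n)$, in all cases
\[
|I^\be E_n(x)|\le cv_nh_n^\be\big(1+|x-x_n|/h_n\big)^{\be-\sigma}\le c\,\Phi(x_n)v_n .
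\]
Now \eqref{point} follows from \eqref{sum}. If $\be=0$ and $x\in K_n$, then $\Phi(x_n)\ge2^{-\tau}$ and $I^{\sigma-1}(u-P_hu)(x)=W_n(x)$. Thus \eqref{sum} also gives \eqref{point2}.
\end{proof}

\section{Approximation properties of the projection}\label{s:app}
We treat the regular part $I^\al f$ of the solution first, and then functions with a power singularity. Note that $\sigma-1=k+1-\al$.

\begin{lemma}\label{l:reg}
Let $1\le p\le\infty$, $0\le\be\le\sigma-1$ and $z=I^\al f$. Then $\|z-P_hz\|_p\le ch^{\al+\be}\|f\|_{\be,p}$.
\end{lemma}
\begin{proof}
Theorem \ref{t:point}, with exponent $0$ in place of $\be$ and with $\ell\equiv h$, gives $\|z-P_hz\|_p\le ch\|z'-\chi\|_p$ for every piecewise polynomial $\chi$ of degree $k-1$. Here $z'=I^sg$, with $s=\gamma+\be\in(0,k]$ and $\|g\|_p=\|f\|_{\be,p}$. It remains to find $\chi$ with $\|I^sg-\chi\|_p\le ch^s\|g\|_p$.

For $s=k$, use Taylor's formula on each element. For $s<k$, take a smooth function $\xi$ with $\xi=0$ on $[0,1/2]$ and $\xi=1$ on $[1,\infty)$, and split the kernel $t^{s-1}$ into $(1-\xi(t/h))t^{s-1}$ and $\xi(t/h)t^{s-1}$. By Young's inequality, $I^sg=w_1+w_2$ with $\|w_1\|_p\le ch^s\|g\|_p$ and $\|w_2^{(k)}\|_p\le ch^{s-k}\|g\|_p$. Now apply Taylor's formula to $w_2$.
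\end{proof}

For $0<\lambda\le k+1$ and $\be\ge0$, define the piecewise constant functions
\[
\eta_{\lambda,\be}|_{K_n}=h_n^{k+1+\be}x_n^{\lambda-k-1},\qquad
\eta^*_{\lambda,\be}|_{K_n}=h_n^{k+1+\be}(1-x_{n-1})^{\lambda-k-1}.
\]
Since $\eta_{\gamma,\be}(y)\le h^{\gamma+\be}\min(1,h/y)^\sigma$, and by symmetry, on every mesh
\begin{equation}\label{crude}
\|\eta_{\gamma,\be}\|_p+\|\eta^*_{\gamma,\be}\|_p\le ch^{\gamma+\be+1/p}.
\end{equation}

\begin{lemma}\label{l:sing}
Let $u\in W^{1,1}_L\cap C^{k+1}(0,1]$ satisfy $|u^{(k+1)}(x)|\le x^{\lambda-k-1}$, where $0<\lambda\le k+1$. Let $1\le p\le\infty$ and $0\le\be\le\sigma-1$, with $p>1$ if $\be=\sigma-1$. Then
\[
\|I^\be(u-P_hu)\|_p\le c\|\eta_{\lambda,\be}\|_p,\qquad
|(u-P_hu)(1)|\le c\big(\|\eta_{\lambda,0}\|_1+h^{k+1}\big).
\]
\end{lemma}
\begin{proof}
For $\delta\in(0,1/3]$ we use the $\delta$-majorant $\ell(y)=\max_n\big(h_n-\delta\dist(y,K_n)\big)\le h$. Put $\bar y=y+\ell(0)$, so that $\ell(y)\le\bar y$, and let
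\[
F_\be(y)=\ell(y)^{k+1+\be}\,\bar y^{\,\lambda-k-1}.
\]

\emph{Step 1.} We claim that for any fixed $\delta$, $\tau>1$ and $\be\ge0$,
\begin{equation}\label{KF}
\|\cK_\ell F_\be\|_p\le c\|F_\be\|_p\le c\|\eta_{\lambda,\be}\|_p,\qquad1\le p\le\infty .
\end{equation}
Given $y$, let $n$ attain the maximum that defines $\ell(y)$. Then $\ell(y)\le h_n$ and $\dist(y,K_n)\le h_n/\delta$. If $x_n\ge4h_n/\delta$, then $\bar y\ge x_n/2$. Otherwise $x_n\asymp h_n$, and we use $F_\be(y)\le h_n^{\lambda+\be}$. In both cases $F_\be(y)\le c\,\eta_{\lambda,\be}|_{K_n}$. The points $y$ associated with a given $n$ have measure at most $ch_n$, and the second inequality follows.

For $p<\infty$ the first inequality is \eqref{FS}. For $p=\infty$, put
\[
m=\|F_\be\|_\infty,\quad\nu=\lambda+\be,\quad d=m^{1/\nu},\quad\vartheta=\frac{\nu}{k+1+\be},\quad L(y)=d^\vartheta\bar y^{\,1-\vartheta}.
\]
Then $\ell\le L$ and $F_\be/\ell\le\min(\bar y^{\,\nu-1},m/L)$. We split the integral $\cK_\ell F_\be(x)$ into three parts. The set where $\bar y\le d$ contributes at most $m/\nu$. Where $|x-y|\le\bar y/2$ we have $L(y)\asymp L(x)$, so this set contributes at most $cm$. The rest contributes at most
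\[
cm\int_{\bar y\ge d}L^{\tau-1}\bar y^{\,-\tau}dy\le cm\int_d^\infty(d/\bar y)^{\vartheta(\tau-1)}\,\frac{d\bar y}{\bar y}\le cm .
\]
This proves \eqref{KF}.

\emph{Step 2.} Taylor expansion of $u'$ about $x_n$ gives $b_n\le\int_{K_n}(y-x_{n-1})^k|u^{(k+1)}(y)|\,dy$. Hence Theorem \ref{t:point} applies with $G(y)=\min(y,\ell(y))^ky^{\lambda-k-1}$. For $y\ge\ell(0)$ we have $\ell^{1+\be}G\le cF_\be$. On $(0,\ell(0))$, both $\ell$ and the kernel of $\cK_\ell$ are independent of $y$ up to bounded factors, and the integrals of $G$ and of $F_0/\ell$ are both of order $\ell(0)^\lambda$. Therefore
\[
\cK_\ell(\ell^{1+\be}G)\le c\,\cK_\ell F_\be .
\]
If $\be<\sigma-1$, choose $\tau\in(1,\sigma-\be)$ and take $\delta$ from Theorem \ref{t:point}. The first assertion then follows from \eqref{point} and \eqref{KF}.

In particular, $|(u-P_hu)(1)|\le c\,\cK_\ell F_0(1)$. For $y\le1/2$ the kernel in this integral is bounded, so that part is at most $c\|F_0\|_1$. For $y\ge1/2$ the integrand is at most $ch^k(1+(1-y)/h)^{-\tau}$, so that part is at most $ch^{k+1}$. This proves the second assertion.

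\emph{Step 3.} Let $\be=\sigma-1$ and $p>1$. Choose $\tau$ with $\max(1,\be+1/p)<\tau<\sigma$, and $\delta$ so that \eqref{point2} holds. We must bound $\ell(x)^\be\cK_\ell F_0(x)$, and again we split the integral. The set where $\ell(y)\ge\ell(x)$ contributes at most $\cK_\ell F_\be(x)$. On the set where $\ell(y)\le\ell(x)$ and $\bar y\ge\bar x/2$, we replace $\ell(y)$ by $\ell(x)$ and obtain at most $cF_\be(x)$.

There remains the set where $\bar y\le\bar x/2$, on which $|x-y|\ge\bar x/2$. With $t(y)=\ell(y)/\bar y\le1$, the integrand there is at most
\[
c\,t(x)^\be t(y)^{k+\tau}\,\bar x^{\,\be-\tau}\bar y^{\,\lambda+\tau-1}
\le c\big(t(x)^{k+1+\be}+t(y)^{k+1+\be}\big)\bar x^{\,\be-\tau}\bar y^{\,\lambda+\tau-1}.
\]
So this set contributes at most
\[
cF_\be(x)+c\,\bar x^{\,\be-\tau}\int_0^x\bar y^{\,\tau-\be-1}F_\be(y)\,dy .
\]
Since $\tau-\be>1/p$, Hardy's inequality bounds the $L^p$ norm of the last term by $c\|F_\be\|_p$. We conclude by \eqref{KF}.
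\end{proof}

We now combine the two lemmas. Write $[v]_p=\|v\|_p+|v(1)|$, and define
\[
\cE_{\be,p}=\begin{cases}
h^{\al+\be}+\|\eta^*_{\al-1,\be}\|_{p'}+\|\eta_{\al-1,0}\|_p&\text{(Riemann-Liouville)},\\
h^{\al+\be}+\|\eta^*_{\al-1,\be}\|_{p'}&\text{(Caputo)}.
\end{cases}
\]

\begin{lemma}\label{l:PT}
For $1\le p\le\infty$ and $0\le\be\le\sigma-1$, we have $[Tf-P_hTf]_p\le c\,\cE_{\be,p}\|f\|_{\be,p}$.
\end{lemma}
\begin{proof}
Let $f=I^\be g$ and $z=I^\al f$, so that $Tf=-z+z(1)\psi$ and $|z(1)|\le c\|g\|_p$. In the Caputo case $P_h\psi=\psi$. In the Riemann-Liouville case, Lemma \ref{l:sing} gives
\begin{equation}\label{psi}
[\psi-P_h\psi]_p\le c\big(\|\eta_{\gamma,0}\|_p+h^{k+1}\big)\le c\,\cE_{\be,p}.
\end{equation}
By Lemma \ref{l:reg}, it remains to bound $(z-P_hz)(1)$, and only for $p<\infty$. Let $\varphi_h\in S_h$ satisfy $\varphi_h(1)=0$ and $A(v,\varphi-\varphi_h)=0$ for all $v\in S_h$. This is the projection \eqref{ritz} after the reflection $x\mapsto1-x$. By \eqref{ident} and the two orthogonality relations,
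\[
(z-P_hz)(1)=-A(z-P_hz,\varphi)=-A(z,\varphi-\varphi_h)=(f,\varphi-\varphi_h)=\big(g,I_*^\be(\varphi-\varphi_h)\big).
\]
Since $p'>1$, Lemma \ref{l:sing} on the reflected mesh bounds this by $c\|g\|_p\|\eta^*_{\gamma,\be}\|_{p'}$.
\end{proof}

\section{Error estimates for the finite element approximation}\label{s:err}
\subsection{Stability}
The next lemma accounts for the second boundary condition and the potential.

\begin{lemma}\label{l:stab}
Let Assumption \ref{ass}{\rm(a)} hold and $1\le p\le\infty$. There is an $h_0>0$ such that, on every mesh with $h\le h_0$ and for every $f\in L^1$, problem \eqref{gal} has a unique solution, and
\[
\|u-u_h\|_p\le c\,[u-P_hu]_p .
\]
\end{lemma}
\begin{proof}
By \eqref{psi} and \eqref{crude}, $\|\psi-P_h\psi\|_\infty\le ch^\gamma\le1/2$ for small $h$. For $w\in W^{1,1}_L$ with $w(1)=0$ we may therefore define
\[
R_hw=P_hw-\frac{(P_hw)(1)}{(P_h\psi)(1)}\,P_h\psi\in U_h .
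\]
Then $\|w-R_hw\|_p\le c[w-P_hw]_p$. For $v\in V_h$ we have $A(P_h\psi,v)=A(\psi,v)=0$, and hence $A(R_hw,v)=A(w,v)$.

By \eqref{ident}, $T_hf=R_hTf$ thus solves \eqref{gal} with $q=0$, for every $f$. The solution is unique because $\dim U_h=\dim V_h$. So for general $q$, problem \eqref{gal} is equivalent to $u_h+T_h(qu_h)=T_hf$.

Lemma \ref{l:PT} with $\be=0$ and \eqref{crude} give $\|T-T_h\|_{L^p\to L^p}\le ch^\gamma$. Hence $1+T_hq$ has a uniformly bounded inverse on $L^p$ for small $h$. Finally, $R_hu=T_h(f-qu)$ implies $(1+T_hq)(u-u_h)=u-R_hu$, and the estimate follows.
\end{proof}

\subsection{The exact order of the error}
We can now state the main result.

\begin{theorem}\label{t:main}
Let $1<\al<2$, $k\ge1$, $1\le p\le\infty$ and $0\le\be\le k+1-\al$, and let Assumption \ref{ass} hold. For either derivative there are $h_0,c_1,c_2>0$ such that, on every mesh with $h\le h_0$,
\[
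c_1\,\cE_{\be,p}\le\sup_{\|f\|_{\be,p}\le1}\|u-u_h\|_p\le c_2\,\cE_{\be,p}.
\]
The lower bound remains true if $f\mapsto u_h$ is replaced by any map into $S_h$, linear or not, that depends on $f$ only through the numbers $(f,v)$, $v\in S_h$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemmas \ref{l:stab} and \ref{l:PT} and from \eqref{iso}.

For the lower bound, let $\mathcal R$ be the worst-case error of a map as in the statement. Fix a nonnegative, nonzero $\theta\in C_0^\infty(0,1)$ and put $\theta_n(x)=\theta^{(k+1)}((x-x_{n-1})/h_n)$. Each $\theta_n$ is orthogonal to $S_h$. For $s<0$, set $I^s\theta_n=I^{s+j}\theta_n^{(j)}$ with an integer $j\ge-s$. Scaling and integration by parts show that
\begin{equation}\label{bump}
|I^s\theta_n(x)|\le ch_n^s\big(1+|x-x_n|/h_n\big)^{s-k-2},\qquad s\le k+1 .
\end{equation}
If $w^{(k+1)}$ is continuous and of one sign inside $K_n$, integration by parts also gives
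\begin{equation}\label{mom}
|(w,\theta_n)|\ge ch_n^{k+2}\inf_{K_n}|w^{(k+1)}| .
\end{equation}
By H\"older's inequality, it follows that
\begin{equation}\label{best}
\|w-\chi\|_{L^p(K_n)}\ge ch_n^{k+1+1/p}\inf_{K_n}|w^{(k+1)}|\qquad\text{for all }\chi\in S_h .
\end{equation}
We treat the terms of $\cE_{\be,p}$ in turn.

\emph{The interior term.} By \eqref{iso},
\begin{equation}\label{dist}
\dist_{L^p}(Tf_0,S_h)\le c\mathcal R\|f_0\|_{\be,p}\qquad\text{for all }f_0\in X^{\be,p}.
\end{equation}
Choose $n$ with $h_n=h$, and let $f_0=-I^{k+1-\al}\theta_n$. Then $Tf_0=h^{k+1}\theta((x-x_{n-1})/h)$, whose distance from $S_h$ is at least $ch^{k+1+1/p}$. By \eqref{bump}, $\|f_0\|_{\be,p}\le ch^{k+1-\al-\be+1/p}$. Hence $h^{\al+\be}\le c\mathcal R$.

\emph{The left endpoint (Riemann-Liouville case).} Take $f_0=I^\be1$ in \eqref{dist}. Since $(f_0,\varphi)>0$, Lemma \ref{l:reg} and \eqref{best} give
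\[
\|\eta_{\gamma,0}\|_p\le c\dist_{L^p}(\psi,S_h)\le c(\mathcal R+h^{\al+\be})\le c\mathcal R .
\]

\emph{The right endpoint.} For $p=\infty$, \eqref{crude} gives $\|\eta^*_{\gamma,\be}\|_1\le ch^{\al+\be}\le c\mathcal R$. Let $p<\infty$. Choose a function $a\ge0$, equal to a constant $a_n$ on each $K_n$, with $\|a\|_p=1$ and $(a,\eta^*_{\gamma,\be})=\|\eta^*_{\gamma,\be}\|_{p'}$. Put $f=\sum_na_nh_n^\be\theta_n$.

We use \eqref{bump} with $s=-\be$ and $s=\al$, and then \eqref{FS} with $\ell|_{K_n}=h_n$ and $\tau=\sigma$. This gives
\[
\|f\|_{\be,p}\le c,\qquad\|I^\al f\|_p\le ch^{\al+\be}.
\]
The numbers $(\varphi,\theta_n)$ all have the same sign, so \eqref{mom} yields $|(f,\varphi)|\ge c\|\eta^*_{\gamma,\be}\|_{p'}$.

Since $f$ is orthogonal to $S_h$, the map returns the same function for $\pm f/\|f\|_{\be,p}$. The solution $u$ with source $f$ therefore satisfies $\|u\|_p\le c\mathcal R$. By \eqref{int}, also $\|Tf\|_p\le c\mathcal R$. Thus
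\[
\|\eta^*_{\gamma,\be}\|_{p'}\le c|(f,\varphi)|\,\|\psi\|_p\le c\big(\|Tf\|_p+\|I^\al f\|_p\big)\le c\mathcal R .\qedhere
\]
\end{proof}

\begin{remark}
The range of $\be$ cannot be enlarged. For $\al+\be>k+1$, suitably graded meshes would give $\cE_{\be,p}=o(h^{k+1})$ in the Caputo case, contradicting \eqref{best}. For such data we claim no formula valid on all meshes; see however Theorem \ref{t:smooth} and Corollary \ref{c:half}.
\end{remark}

\subsection{Solutions with a power singularity}
For solutions that are smooth away from the origin, the right endpoint causes no loss.

\begin{theorem}\label{t:smooth}
Let Assumption \ref{ass}{\rm(a)} hold, $1\le p\le\infty$ and $0<\lambda\le k+1$. Suppose that $u\in C^{k+1}(0,1]$ and $|u^{(k+1)}(x)|\le Mx^{\lambda-k-1}$. Then, for either derivative and every mesh with $h\le h_0$,
\[
\|u-u_h\|_p\le cM\big(\|\eta_{\lambda,0}\|_p+h^{k+1}\big).
\]
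If in addition $|u^{(k+1)}(x)|\ge M_0x^{\lambda-k-1}$ on $(0,2a]$ and $h\le a$, then
\[
\|u-u_h\|_p\ge cM_0\|\eta_{\lambda,0}\|_{L^p(0,a)}.
\]
\end{theorem}
\begin{proof}
The upper bound follows from Lemmas \ref{l:stab} and \ref{l:sing}, and the lower bound from \eqref{best}.
\end{proof}

\begin{remark}\label{r:smooth}
If $f,q\in C^k[0,1]$, the upper bound applies with $\lambda=\al-1$ in the Riemann-Liouville case and $\lambda=\al$ in the Caputo case. To see this, put $g=f-qu$ and write
\[
u'(x)=(g,\varphi)\psi'(x)-\frac{x^\gamma}{\Gamma(\gamma)}\int_0^1(1-s)^{\gamma-1}g(xs)\,ds .
\]
Suppose that $x^ig^{(i)}$ is bounded and continuous on $(0,1]$ for $i\le j$, as is true for $j=0$. Differentiation gives $u^{(j+1)}=(g,\varphi)\psi^{(j+1)}+O(x^{\gamma-j})$. If $j<k$, this implies the supposition for $j+1$. By induction, $u^{(k+1)}=(g,\varphi)\psi^{(k+1)}+O(x^{\al-k-1})$.
\end{remark}

\section{Convergence rates and discussions}\label{s:rates}
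\subsection{The missing half order}
The sharp form of \eqref{old} is as follows. It needs no mesh regularity, no smoothness of $q$, and no lower bound on $\al+\be$.

\begin{corollary}\label{c:half}
Let Assumption \ref{ass}{\rm(a)} hold and $0\le\be<1/2$. On every mesh with $h\le h_0$,
\[
\|u-u_h\|_{L^2}\le\begin{cases}
ch^{\al-1/2}\|f\|_{L^2}&\text{(Riemann-Liouville)},\\
ch^{\al+\be-1/2}\|f\|_{H^\be}&\text{(Caputo)}.
\end{cases}
\]
If $h_N\asymp h$, each bound is attained, up to a constant factor, by some $f\neq0$.
\end{corollary}
\begin{proof}
The first bound follows from Theorem \ref{t:main} and \eqref{crude}. For the second, let $1/p=1/2-\be$, so that $H^\be\subset L^p$. In the Caputo case $\cE_{0,p}\le ch^{\al-1/p}=ch^{\al+\be-1/2}$, and Theorem \ref{t:main} for $L^p$ data gives the bound even in the $L^p$ norm.

For sharpness take $f=\theta_N$, and assume $h_0\le1/2$. Then $u_h=0$ and $\|f\|_{H^\be}\le ch_N^{1/2-\be}$. On $(0,1/2)$ we have $Tf=(f,\varphi)\psi$. Hence $\|u\|_2\ge c\|Tf\|_2\ge ch_N^\al$ by \eqref{int} and \eqref{mom}.
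\end{proof}

\begin{remark}
By the uniform boundedness principle, there is a single $f\in H^\be$ whose Caputo error on uniform meshes is not $O(h^{\al+\be-1/2+\varepsilon})$ for any $\varepsilon>0$. Thus for $\al+\be\le2$ the Caputo estimate in \eqref{old}, which is described as suboptimal in \cite[Remark 5.3]{JLP}, loses only $\varepsilon$. The mechanism is simplest for $q=0$, where
\[
u-u_h=(u-P_hu)-(u-P_hu)(1)\,x .
\]
The boundary condition spreads the error made at the single point $x=1$ over the whole interval.
\end{remark}

\subsection{Graded meshes}
For even $N$ and $r_0,r_1\ge1$, let
\[
x_n=\tfrac12(2n/N)^{r_0},\qquad x_{N-n}=1-\tfrac12(2n/N)^{r_1},\qquad0\le n\le N/2 .
\]
Then $h\asymp N^{-1}$, and $h_n\asymp x_n/n$ for $1\le n\le N/2$. Summing powers of $n$ gives
\begin{equation}\label{graded}
\|\eta_{\lambda,\be}\|_p\asymp N^{-\min(k+1+\be,\ r_0(\lambda+\be+1/p))},
\end{equation}
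with an extra factor $(\ln N)^{1/p}$ if the two exponents coincide. The same holds for $\eta^*_{\lambda,\be}$ with $r_1$ in place of $r_0$. Inserting this into Theorem \ref{t:main} yields the following.

\begin{corollary}
Under the hypotheses of Theorem \ref{t:main}, let $\al+\be<k+1$. The worst-case error on these meshes is $O(N^{-\al-\be})$ if and only if
\[
r_1\ge\frac{\al+\be}{\al+\be-1/p}\qquad\text{and, in the Riemann-Liouville case,}\qquad r_0\ge\frac{\al+\be}{\al-1+1/p}.
\]
No mesh with $N$ elements gives a better order.
\end{corollary}

For $p=2$ and $\be=0$, both thresholds equal $2\al/(2\al-1)$. For smooth $f$ and $q$ no grading at $x=1$ is needed. By Theorem \ref{t:smooth}, the error is then $O(N^{-k-1})$ as soon as $r_0(\lambda+1/p)>k+1$, with $\lambda$ as in Remark \ref{r:smooth}.

\subsection{Comparison with published experiments}
The examples in \cite[Section 6]{JLP} use $k=1$, $q=0$, uniform meshes, and the sources (a) $x(1-x)$, (b) $1$ and (c) $x^{-1/4}$. In the Riemann-Liouville case $\lambda=\al-1$ for all three. In the Caputo case $\lambda=2$, $\al$ and $\al-1/4$, respectively. Theorem \ref{t:smooth}, \eqref{best} and \eqref{graded} give
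\[
\|u-u_h\|_{L^2}\asymp h^{\min(2,\lambda+1/2)},
\]
with an extra factor $|\ln h|^{1/2}$ if $\lambda=3/2$. The table lists these orders, followed in brackets by the rates reported in \cite{JLP}. An asterisk marks the logarithmic factor.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\al=7/4$ & $\al=3/2$ & $\al=4/3$\\
\hline
Riemann-Liouville (a) & 1.25 (1.25) & 1.00 (1.00) & 0.83 (0.83)\\
Caputo (a) & 2 (2.00) & 2 (1.99) & 2 (2.00)\\
Caputo (b) & 2 (2.00) & $2^*$ (1.97) & 1.83 (1.83)\\
Caputo (c) & $2^*$ (1.99) & 1.75 (1.81) & 1.58 (1.70)\\
\hline
\end{tabular}
\end{center}

\noindent In the last two entries the reported rates are still decreasing. The errors tabulated in \cite{JLP} for the two finest meshes give $1.78$ and $1.63$.

\section{Conclusions}
We have determined the order of the worst-case $L^p$ error of the Galerkin method for \eqref{strong} on every sufficiently fine mesh. It consists of an interior term, a term caused by the adjoint singularity at $x=1$, and, for the Riemann-Liouville derivative, a term caused by the singularity of the solution at $x=0$. This settles the question of the half order raised in \cite{JLP} for both derivatives. The argument uses the Volterra structure of a one-sided derivative, and it does not apply as it stands to two-sided operators.

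\end{document}
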